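\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{\mathrm{Ree}}

\title{Linear spaces with a line-transitive automorphism group:
intransitive minimal normal subgroups are abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

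\begin{abstract}
In 1993, Camina and Praeger studied line-transitive automorphism groups of finite linear spaces that have a normal subgroup intransitive on points. It has remained open whether an intransitive minimal normal subgroup of such a group can be non-abelian. We prove that it cannot. More generally, a line-transitive group that has a component is almost simple, and its socle is transitive on points. This extends a theorem of Gill from projective planes to all non-trivial linear spaces. We first show by an elementary argument that there is at most one component. We then combine the Delandtsheer--Doyen and Fang--Li parameters with the classification of exceptional permutation groups to reduce to five families of simple groups, and we eliminate these by studying the linear spaces induced on sets of fixed points.
\end{abstract}

\begin{center}
\begin{tabular}{|ll|}\hline
1&Introduction\\
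2&Basic facts about line-transitive groups\\
3&Outline of the proof\\
4&Parameter restrictions from fixed subspaces\\
5&Restrictions on components\\
6&Sifting the simple groups\\
7&Analysing the remaining groups\\
\hline
\end{tabular}
\end{center}

\section{Introduction}

By a \emph{finite linear space} $\cS=(\cP,\cL)$ we mean a set $\cP$ of $v$ points with a family $\cL$ of subsets of size at least two, the lines, such that each pair of points is contained in precisely one line. We study groups $G\leq\Aut(\cS)$ that are transitive on $\cL$. All lines then have the same size $k$, and $\cS$ is called \emph{non-trivial} if $2<k<v$. Block~\cite{Block} showed that such a group $G$ is transitive on $\cP$ as well.

Camina~\cite{Camina96} and Camina and Praeger~\cite{CP01} proved that, for a non-trivial space, $G$ is affine or almost simple provided that all its non-trivial normal subgroups are point-transitive. No such description has been available when $G$ has a point-intransitive minimal normal subgroup $N$. It is known that $N$ is faithful on each of its orbits~\cite{CP93}. In all known examples $N$ is abelian, and the problem is to decide whether this is always so.

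There are several partial answers. Suppose that the $N$-orbits form a minimal invariant partition, and let $x$ be the number of pairs of points on a line that lie in a common orbit. Praeger and Tuan~\cite{PT} showed that $N$ is abelian if $x\leq8$ or $k\geq2x$. Betten, Delandtsheer, Law, Niemeyer, Praeger and Zhou~\cite[Theorems 6.3 and 6.4]{BDLNPZ} restricted the non-abelian case further, but were left with possibilities such as $N$ simple, $N=\PSL(2,7)^a$ and $N=\PSL(2,9)^a$. Their classification excludes these when $\gcd(k,r)\leq8$, where $r$ is the number of lines on a point. For projective planes the problem was solved by Gill~\cite{GillPlanes}, who later obtained stronger restrictions in that case~\cite{GillInsol}.

We solve the problem for all linear spaces. Recall that a \emph{component} of a group is a quasisimple subnormal subgroup.

\begin{theorem}\label{main}
Let $G$ be a line-transitive group of automorphisms of a non-trivial finite linear space. If $G$ has a component, then $G$ is almost simple and its socle is transitive on points.
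\end{theorem}

\begin{corollary}\label{cor:main}
Let $G$ be a line-transitive group of automorphisms of a non-trivial finite linear space, and suppose that some non-trivial normal subgroup of $G$ is intransitive on points.
\begin{enumerate}
\item[(a)] The Fitting subgroup of $G$ has odd order and contains its centraliser. Every minimal normal subgroup of $G$ is elementary abelian and semiregular on points.
\item[(b)] If the orbits of a normal subgroup form a minimal non-trivial $G$-invariant partition, then the class size is an odd prime power, and the group induced on a class is affine.
\end{enumerate}
\end{corollary}

Our strategy comes from~\cite{BDLNPZ}. There the Delandtsheer--Doyen and Fang--Li parameters are used to produce a short list of groups. The survivors are eliminated by examining the centraliser of a normal subgroup, or the parameters of a line-transitive space induced on a set of fixed points. We show that, in the presence of a component, this can be done without any bound on $\gcd(k,r)$. The main reason is that the fixed spaces we need have the same ratio of lines to points as $\cS$, and this gives exact equations in place of a search.

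Two further ideas are borrowed. The link between line-transitivity and exceptional permutation groups is due to Gill~\cite{GillPSL3} and was also used in~\cite{CGZ}. Bounding $k$ by means of a small conjugacy class is a method of~\cite{CNP,CGZ}. We quote Gill's theorem for projective planes rather than reprove it, and our results depend on the classification of the finite simple groups.

\section{Basic facts about line-transitive groups}

In this section $G$ is line-transitive on a non-trivial linear space $\cS$ with $b$ lines. We write $\lambda(\alpha,\beta)$ for the line through $\alpha$ and $\beta$. Unless lines are mentioned, words such as `orbit', `transitive' and `imprimitive' refer to the action on points.

\subsection{The Fang--Li and Delandtsheer--Doyen parameters}

Put $\mu:=b/v=r/k$. Then
\begin{equation}\label{eq:mu}
v-1=r(k-1)=\mu k(k-1),
\end{equation}
and $\mu\geq1$, with equality exactly for projective planes. In terms of the Fang--Li parameters $b^{(r)}=\gcd(b,r)$ and $k^{(v)}=\gcd(k,v)$, we have $\mu=b^{(r)}/k^{(v)}$ in lowest terms. The prime divisors of $b^{(r)}$ are the primes that divide $b$ but not $v$ (see~\cite{FangLi} and \cite[Section 2.2]{BDLNPZ}).

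\begin{theorem}[Delandtsheer and Doyen~\cite{DD}; see also~\cite{PT}]\label{thm:DD}
Suppose that $G$ preserves a partition of $\cP$ into $d>1$ classes of size $c>1$. Then there are positive integers $x,y$ with
\[
\binom{k}{2}=cy+x=dx+y,\qquad c=2\mu x+1,\qquad d=2\mu y+1.
\]
In particular $k(k-1)>2\max\{c,d\}$, and if $\mu>1$ then $c,d>3$.
\end{theorem}

\begin{theorem}\label{thm:known}
Suppose that $G$ is imprimitive. Then
\begin{enumerate}
\item[(a)] $k$ does not divide $v$ {\rm(Camina and Gagen~\cite{CG}, with~\cite{HM})};
\item[(b)] $k\geq5$ {\rm(Camina and Mischke~\cite{CM}; see also \cite[Theorem 1.1]{BDLNPZ})};
\item[(c)] if $\cS$ is a projective plane, then $G$ has no component {\rm(Gill~\cite[Theorem A]{GillPlanes})}.
\end{enumerate}
\end{theorem}

\subsection{Fixed points and normal subgroups}

\begin{lemma}\label{lem:fix}
Let $1\neq a\in G$.
\begin{enumerate}
\item[(a)] The element $a$ fixes fewer than $2v/k$ points.
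\item[(b)] Suppose that $G$ is imprimitive. If $a$ has no fixed point, then $a$ moves the line $\lambda(\beta,\beta^a)$ for some $\beta$. In particular, every involution of $G$ fixes a point.
\end{enumerate}
\end{lemma}

\begin{proof}
By Davies~\cite{Davies} (see \cite[Lemma 8.1]{BDLNPZ}), $a$ fixes at most $r+k-3$ points, and $k(r+k-3)<2v$ since $r\geq k$. If (b) failed, then the lines fixed by $a$ would partition $\cP$, contrary to Theorem~\ref{thm:known}(a).
\end{proof}

\begin{theorem}[Camina and Praeger~\cite{CP93}]\label{thm:CP}
A normal subgroup of $G$ acts faithfully on each of its orbits. In particular, an abelian normal subgroup is semiregular, and it has odd order if $G$ is imprimitive.
\end{theorem}

\begin{lemma}[Delandtsheer, Niemeyer and Praeger~\cite{DNP}]\label{lem:DNP}
If $N$ is an intransitive normal subgroup of $G$, then $|N_\alpha|$ divides $|N_\lambda|$ for all points $\alpha$ and lines $\lambda$.
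\end{lemma}

\begin{proof}
It suffices to show that, for each prime $s$, a Sylow $s$-subgroup $R$ of $N_\alpha$ fixes a line. If $s\nmid r$, then $R$ fixes a line through $\alpha$. If $s\mid r$, then $s\nmid v$, so $R$ fixes a point in each $N$-orbit, and hence fixes a line.
\end{proof}

\subsection{Exceptional cosets}

Suppose that a finite group with a normal subgroup $L$ acts on a finite set, and let $g$ be one of its elements. We often use the following form of the orbit-counting lemma:
\begin{quote}
$(*)$\quad the mean number of fixed points of the elements of $gL$ is equal to the number of $g$-invariant $L$-orbits.
\end{quote}
If $L$ is transitive and each element of $gL$ has exactly one fixed point, we call the coset $gL$ \emph{exceptional}. By $(*)$, it is enough that each element has at least one fixed point, or that each has at most one. We need the following part of \cite[Theorem 1.5]{GMS}.

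\begin{theorem}[Guralnick, M\"uller and Saxl~\cite{GMS}]\label{thm:GMS}
Suppose that a primitive almost simple permutation group with socle $T$ contains an exceptional coset of $T$. Then either
\begin{enumerate}
\item[(a)] $T$ is isomorphic to one of $\PSL(2,q)$, $\PSU(3,q)$, $\Sz(q)$, $\Ree(q)$; or
\item[(b)] $T$ is of Lie type, and a point stabiliser in $T$ is a subfield subgroup, the centraliser of a field automorphism of odd prime order.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:GMS}
Let $T$ be a non-abelian simple group not listed in Theorem~{\rm\ref{thm:GMS}(a)}, and let $g\in\Aut(T)$ normalise a proper subgroup $Y$. Suppose that $gT$ is exceptional in the action of $T\rtimes\langle g\rangle$ on the cosets of $Y$ in $T$. Then $T$ is of Lie type, and $Y$ lies in a $g$-invariant subgroup as in Theorem~{\rm\ref{thm:GMS}(b)}.
\end{corollary}

\begin{proof}
The centraliser of $T$ in $T\rtimes\langle g\rangle$ is central. It therefore fixes the unique fixed point of $g$, and so acts trivially. Hence the group induced on a maximal invariant partition is primitive and almost simple with socle $T$. Every element of $gT$ fixes a class of this partition, so Theorem~\ref{thm:GMS} applies.
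\end{proof}

\section{Outline of the proof}

In Proposition~\ref{prop:one} we show that an imprimitive line-transitive group has at most one component. It will then be enough to show that the following situation does not occur.

\medskip\noindent
{\sc Hypothesis.}\quad The non-trivial linear space $\cS$ is not a projective plane, and $G\leq\Aut(\cS)$ is line-transitive and point-imprimitive. There is a quasisimple normal subgroup $L$ of $G$ such that either $L$ is intransitive or $C:=C_G(L)\neq1$. We put $Z:=Z(L)$ and $T:=L/Z$, fix a point $\alpha$, and put $Y:=L_\alpha$.

\medskip\noindent
The argument has four steps.

\smallskip\noindent
{\sc Step 1. (The centraliser)}\quad If $C\neq1$, then $Y$ is also the stabiliser in $L$ of a line, and it has odd index in $L$ (Lemma~\ref{lem:cent}).

\smallskip\noindent
{\sc Step 2. (An exceptional coset)}\quad Since $b^{(r)}>1$, there is a coset $gL$ that is exceptional on $\alpha^L$ (Lemma~\ref{lem:coset}).

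\smallskip\noindent
{\sc Step 3. (Simple group sift)}\quad Outside five families of groups $T$, the subgroup $Y$ is a subfield subgroup. Long root elements then fix more points than Theorem~\ref{thm:DD} and Lemma~\ref{lem:fix} allow (Section~\ref{sect:sift}).

\smallskip\noindent
{\sc Step 4. (Remaining groups)}\quad For these five families $C\neq1$. By {\sc Step} 1 the equations of Section~\ref{sect:fixed} apply, and we obtain a contradiction in each case (Section~\ref{sect:remain}).

\section{Parameter restrictions from fixed subspaces}\label{sect:fixed}

For $F\subseteq\cP$, the lines of the \emph{induced space} $\cS|_F$ are the sets $\lambda\cap F$ of size at least two. In this section $G$ is line-transitive on $\cS$, and we allow $k=2$. Call a normal subgroup $N$ of $G$ \emph{balanced} if $N_\alpha=N_\lambda$ for some point $\alpha$ and some line $\lambda$.

Part (b) of the next lemma is a version of the lemma of Camina and Siemons~\cite{CS} used in \cite[Corollary 4.4]{BDLNPZ}. For $\mu=1$, part (c) gives the familiar parameters of a Baer subplane.

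\begin{lemma}\label{lem:baer}
Let $N$ be balanced, let $1\neq R\leq N_\alpha$, and put $F:=\Fix(R)$ and $f:=|F|$.
\begin{enumerate}
\item[(a)] The group $R$ fixes exactly $\mu f$ lines.
\item[(b)] Suppose that $f\geq2$, and that all $G$-conjugates of $R$ contained in $N_\alpha$ are conjugate in $N_\alpha$. Then $\cS|_F$ has $\mu f$ lines, $N_G(R)$ is transitive on them, and their size $k_1$ satisfies $f-1=\mu k_1(k_1-1)$. Moreover, $N_N(R)$ induces a balanced normal subgroup on $\cS|_F$.
\item[(c)] If in addition $|R|=2$, then $\mu$ is an integer and
\[
v/f=\mu(k-k_1)+1,\qquad f=k+k_1-1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The maps $\beta\mapsto N_\beta$ and $\lambda\mapsto N_\lambda$ are $G$-equivariant and have the same image. So each fibre of the second map is $\mu$ times as large as each fibre of the first.

(b) The pairs $(R',\lambda)$, with $R'$ a $G$-conjugate of $R$ contained in $N_\lambda$, form one $G$-orbit. So $N_G(R)$ is transitive on the lines fixed by $R$. Every line containing two points of $F$ is fixed by $R$. Hence all fixed lines meet $F$ in the same number $k_1\geq2$ of points, and they correspond to the lines of $\cS|_F$. Counting pairs of points of $F$ gives the equation. Finally, if $R$ fixes $\lambda$, then $N_\lambda=N_\beta$ for some $\beta\in F$, so $\lambda\cap F$ and $\beta$ have the same stabiliser in $N_N(R)$.

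(c) Each point outside $F$ lies on exactly one fixed line. Thus $v-f=\mu f(k-k_1)$, and in particular $k>k_1$. By (\ref{eq:mu}) and (b), we also have $v-f=\mu(k-k_1)(k+k_1-1)$. Hence $f=k+k_1-1$. Now $\mu k=r$, $\mu k_1=(f-1)/(k_1-1)$ and $\mu f$ are integers, and therefore so is $\mu=\mu(k+k_1-f)$.
\end{proof}

\begin{corollary}\label{cor:two}
Suppose that Lemma~{\rm\ref{lem:baer}(c)} applies to $\cS$ with fixed set $F_1$, and then to $\cS|_{F_1}$ with fixed set $F_2$. Put $a_1:=v/|F_1|$ and $a_2:=|F_1|/|F_2|$. Then $a_2-1$ divides $a_1-1$.
\end{corollary}

\begin{proof}
Let $k_i$ be the line size of $\cS|_{F_i}$, and put $k_0:=k$. The three spaces have the same integer $\mu$. For $i=1,2$ we have
\[
k_{i-1}-k_i=|F_i|+1-2k_i=(k_i-1)(\mu k_i-2),
\]
and so $a_i-1=\mu(k_i-1)(\mu k_i-2)$. The displayed equation with $i=2$ shows that $k_2-1$ divides $k_1-1$, and that $\mu k_2-2$ divides $\mu k_1-2$.
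\end{proof}

The last result of this section requires neither transitivity nor constant line size.

\begin{lemma}\label{lem:S3}
Let $W\cong S_3$ act on a finite linear space so that the stabiliser of every point and of every line has order $2$. Then $W$ has at most $7$ orbits on points.
\end{lemma}

\begin{proof}
Let $s_1,s_2,s_3$ be the involutions of $W$, and say that a point or line has \emph{type} $i$ if it is fixed by $s_i$. A line containing two points of type $i$ has type $i$. Let there be $n>1$ orbits, and let $u_i$ be the point of type $i$ in the orbit $u$. For $\{i,j,l\}=\{1,2,3\}$, put $\lambda_i(u):=\lambda(u_j,u_l)$. This is the only line of type $i$ through $u_j$. For $u\neq w$ we have $\lambda_i(u)\neq\lambda_i(w)$, since otherwise this line would contain $u_j$ and $w_j$.

For $u\neq w$, write $u\to w$ if $w_i\in\lambda_i(u)$. By the action of $W$, this condition does not depend on $i$. The line $\lambda(w_1,u_2)$ cannot have type $3$, as it would equal both $\lambda_3(u)$ and $\lambda_3(w)$. If it has type $1$ then $u\to w$, and if it has type $2$ then $w\to u$. So the sets $\{w:u\to w\}$ have mean size at least $(n-1)/2$. Any two of these sets have at most one common element, because the lines $\lambda_1(u)$ are distinct. By convexity,
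\[
n\cdot\frac{n-1}{2}\cdot\frac{n-3}{2}\leq n(n-1),
\]
and so $n\leq7$.
\end{proof}

\section{Restrictions on components}

\subsection{There is at most one component}

For transitive minimal normal subgroups, the following reduction is due to Camina and Praeger~\cite{Camina96,CP01}.

\begin{proposition}\label{prop:one}
A line-transitive, point-imprimitive group $G$ of automorphisms of a non-trivial linear space has at most one component.
\end{proposition}

\begin{proof}
Suppose that the components are $L_1,\dots,L_n$, with $n\geq2$. They commute pairwise, and their product $E$ is normal in $G$. For a point $\beta$ and a line $\lambda$, put $Y_i(\beta):=(L_i)_\beta$ and $X_i(\lambda):=(L_i)_\lambda$. We call these subgroups the \emph{coordinates} of $\beta$ and of $\lambda$. The \emph{support} of a point or line is the set of indices of its non-trivial coordinates.

If $Y_i(\beta)$ is normal in $L_i$, then it fixes $\beta^E$ pointwise, and so it is trivial by Theorem~\ref{thm:CP}. Hence $L_i$ fixes no point and, as $L_i$ is perfect, a non-trivial $Y_i(\beta)$ has at least five $L_i$-conjugates. By Lemma~\ref{lem:fix}(b), each involution of $L_i$ fixes a point. It follows that each index lies in the support of some point. It also follows that the involutions of $L_i$ are not central, and so they generate $L_i$.

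Let $\beta\in\lambda$ and $i\neq j$. If some $u\in X_i(\lambda)$ moves $\beta$, then $Y_j(\beta)$ fixes $\beta$ and $\beta^u$, and so fixes $\lambda$. That is, $X_i\leq Y_i$ or $Y_j\leq X_j$. Therefore each flag $(\beta,\lambda)$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $X_i\leq Y_i$ for all $i$;
\item[(ii)] $Y_i\leq X_i$ for all $i$;
\item[(iii)] for some $i$, neither of $X_i,Y_i$ contains the other, and $X_j=Y_j$ for all $j\neq i$.
\end{enumerate}
The multisets $\mathcal X:=\{|X_i|\}$ and $\mathcal Y:=\{|Y_i|\}$ do not depend on the line or the point. Put $\theta:=\prod_i|X_i|/\prod_i|Y_i|$. If (iii) holds at the index $i$, then $\mathcal X$ is obtained from $\mathcal Y$ by multiplying the entry $|Y_i|$ by $\theta$. When $\theta\neq1$, the value of this entry is determined by $\mathcal X$ and $\mathcal Y$.

\smallskip\noindent
{\sc Case 1.}\quad $\theta<1$. Here (ii) never holds. Given $\beta$ and $i$, choose an involution $u\in L_i$ that moves $\beta$. The flag $(\beta,\lambda(\beta,\beta^u))$ satisfies (iii) at $i$. Hence all entries of $\mathcal Y$ have the same value $m>1$. So each line $\lambda$ has one coordinate of order $\theta m$, say the $i$th, and its other coordinates have order $m$. Under either (i) or (iii), we get $Y_j(\beta)=X_j(\lambda)$ for all $\beta\in\lambda$ and $j\neq i$. Thus any two points agree in some coordinate. This is impossible, since some element of $E$ changes every coordinate of a given point.

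\smallskip\noindent
{\sc Case 2.}\quad $\theta>1$. Here (i) never holds. Let $Y_i(\beta)\neq1$, and suppose that this group fixes all lines through $\beta$. Then it also fixes all lines through a second point $\beta^u$, where $u\in L_j$ and $j\neq i$. So it fixes the $v-k$ points outside $\lambda(\beta,\beta^u)$, contrary to Lemma~\ref{lem:fix}(a) since $k\geq5$. Hence some flag at $\beta$ satisfies (iii) at $i$.

It follows that all entries of $\mathcal Y$ other than $1$ have the same value $m$, and that $\mathcal X$ is obtained by replacing one of them by $\theta m$. Under either (ii) or (iii), the point $\beta$ has the same support as $\lambda$, and agrees with $\lambda$ except in the coordinate where $|X_i(\lambda)|=\theta m$. So all points have the same support, which must be $\{1,\dots,n\}$, and any two points agree in some coordinate. This is impossible, as in Case 1.

\smallskip\noindent
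{\sc Case 3.}\quad $\theta=1$. Now incident points and lines have the same support and differ in at most one coordinate. So all supports equal $\{1,\dots,n\}$, and two points differ in at most two coordinates. This forces $n=2$.

Each line $\lambda$ can be split into two sets, with $Y_1(\beta)=X_1(\lambda)$ on the first and $Y_2(\beta)=X_2(\lambda)$ on the second. As $k\geq5$, at least $2/5$ of the pairs of points of $\lambda$ agree in some coordinate. The same is then true of the pairs of points of $\cS$. However, on each $E$-orbit the pair of coordinates is uniformly distributed over a product of two conjugacy classes of size at least five. So a given point agrees in some coordinate with at most $(1-(4/5)^2)v=9v/25$ points, itself included. This is a contradiction.
\end{proof}

\subsection{The centraliser of the component}

\begin{lemma}\label{lem:cent}
Assume that the {\sc Hypothesis} holds with $C\neq1$. Then $C$ contains a non-trivial semiregular abelian normal subgroup $A$ of $G$. Moreover, $L$ is balanced and $|L:Y|$ is odd.
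\end{lemma}

\begin{proof}
Let $A\leq C$ be a minimal normal subgroup of $G$. It is abelian by Proposition~\ref{prop:one}, and semiregular by Theorem~\ref{thm:CP}. Let $1\neq a\in A$. By Lemma~\ref{lem:fix}(b), $a$ moves some line $\lambda=\lambda(\beta,\beta^a)$. Since $L_\beta$ fixes $\beta^a$, we have $L_\beta\leq L_\lambda$. The set $(\beta^{L_\lambda})^a=(\beta^a)^{L_\lambda}$ lies in $\lambda^a\cap\lambda$, and so is a single point. Hence $L_\lambda=L_\beta$.

Let $R$ be a Sylow $2$-subgroup of $Y$. If $|L:Y|$ is even, then there is $s\in N_L(R)\setminus Y$ with $s^2\in R$. The group $\langle R,s\rangle$ has order $2|R|$ and fixes $\lambda(\alpha,\alpha^s)$. This is impossible, because line stabilisers in $L$ have order $|Y|$.
\end{proof}

\subsection{An exceptional coset}

The use of a normal subgroup of prime index in the next proof follows Gill~\cite{GillPSL3}.

\begin{lemma}\label{lem:coset}
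Assume that the {\sc Hypothesis} holds. Then there are a prime $\ell$ dividing $b^{(r)}$ and an $\ell$-element $g\in G_\alpha$ with the following properties.
\begin{enumerate}
\item[(a)] Each $h\in gL$ fixes exactly one point $\beta$. This point lies in $\alpha^L$, and $C_L(h^2)\leq L_\beta$.
\item[(b)] If $Y\leq M\leq L$ and $g$ normalises $M$, then $gL$ is exceptional on the cosets of $M$ in $L$.
\item[(c)] Each $g$-invariant conjugacy class of $L$ contains exactly one $g$-invariant conjugacy class of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The involutions of $L$ have fixed points, so $L$ is not semiregular, and hence $C$ is intransitive. By Lemmas~\ref{lem:DNP} and~\ref{lem:cent}, both $|L:L_\lambda|$ and $|C:C_\lambda|$ divide $v$. So the length of each line-orbit of $LC$ divides $v^2$. As $b^{(r)}>1$, the group $LC$ is not line-transitive.

Let $H$ be minimal among the line-transitive subgroups of $G$ that contain $LC$. Then $H/LC$ is non-trivial and embeds in the soluble group $\Out(T)$. So $H$ has a normal subgroup $B\geq LC$ of prime index $\ell$. Since $B$ is not line-transitive, it contains $H_\lambda$ for every line $\lambda$, and so $\ell\mid b$. If $H_\alpha\leq B$, then $B$ is intransitive, and Lemma~\ref{lem:DNP} gives $|H_\alpha|\leq|H_\lambda|$, contrary to $b>v$. Hence there is an $\ell$-element $g\in H_\alpha\setminus B$.

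No element $h$ of $gL$ fixes a line. So $h$ has at most one fixed point and no cycle of length two. By $(*)$, it fixes exactly one point $\beta$ of $\alpha^L$. Then $\beta$ is the only fixed point of $h^2$, and (a) follows. Taking $h=g$ gives $v\equiv1\pmod\ell$, so $\ell\mid b^{(r)}$. Part (b) follows from (a) and $(*)$.

Let $\mathcal K$ be a $g$-invariant class of $L$. Consider the pairs $(u,\beta)$ with $\beta\in\alpha^L$ and $u\in\mathcal K\cap L_\beta$. The $g$-invariant $L$-orbits on these pairs correspond to the $g$-invariant classes of $Y$ contained in $\mathcal K$. By (a), the number of pairs fixed by $h\in gL$ equals the number of elements of $\mathcal K$ that commute with $h$. Two applications of $(*)$ now give (c).
\end{proof}

From now on $g$ and $\ell$ are as in Lemma~\ref{lem:coset}.

\section{Sifting the simple groups}\label{sect:sift}

We use standard facts about groups of Lie type from~\cite{GLS}. Write $\widehat\Sigma(q)$ for an adjoint finite group of Lie type, possibly twisted, in characteristic $p$, with its diagonal automorphisms included. Put $\Sigma(q):=O^{p'}(\widehat\Sigma(q))$ and $\delta:=|\widehat\Sigma(q):\Sigma(q)|$. The normaliser in $\Sigma(q)$ of a subfield subgroup $\Sigma(q_0)$ embeds in $\widehat\Sigma(q_0)$.

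For the types in Table~\ref{tab:dims}, the order formulae give
\begin{equation}\label{eq:order}
|\widehat\Sigma(q)|<q^D,\qquad\text{and}\qquad |\widehat\Sigma(q)|>\tfrac12q^D\ \text{ if }q\geq8.
\end{equation}
The number of long root elements of $\Sigma(q)$ is $\nu(q)=(q-1)\pi(q)$, where $\pi(q)$ is the index of the parabolic subgroup normalising a long root subgroup. (For ${}^2F_4(q)$ we use the $2$-central involutions.) By the Bruhat decomposition, $\pi$ is a polynomial with non-negative coefficients. Its degree is $m-1$, with $m$ as in the table.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Type & $D$ & $m$ & $D-2m$\\ \hline
$A_{n-1},\ {}^2A_{n-1}$ \ $(n\geq4)$ & $n^2-1$ & $2n-2$ & $(n-1)(n-3)$\\
$C_n$ \ $(n\geq2)$ & $2n^2+n$ & $2n$ & $2n^2-3n$\\
$B_n$ \ $(n\geq3)$ & $2n^2+n$ & $4n-4$ & $2n^2-7n+8$\\
$D_n,\ {}^2D_n$ \ $(n\geq4)$ & $2n^2-n$ & $4n-6$ & $2n^2-9n+12$\\
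$G_2$ & 14 & 6 & 2\\
${}^2F_4$ & 26 & 11 & 4\\
${}^3D_4$ & 28 & 10 & 8\\
$F_4$ & 52 & 16 & 20\\
$E_6,\ {}^2E_6$ & 78 & 22 & 34\\
$E_7$ & 133 & 34 & 65\\
$E_8$ & 248 & 58 & 132\\ \hline
\end{tabular}
\caption{Degrees in $q$ of $|\widehat\Sigma(q)|$ and $\nu(q)$\label{tab:dims}}
\end{center}
\end{table}

\begin{proposition}\label{prop:sift}
Assume that the {\sc Hypothesis} holds. Then $T$ is isomorphic to one of $\PSL(2,q)$, $\PSL(3,q)$, $\PSU(3,q)$, $\Sz(q)$, $\Ree(q)$.
\end{proposition}

\begin{proof}
Suppose not. The group $\overline Y:=YZ/Z$ is proper in $T$, because $L$ is perfect and $Y\neq L$. By Lemma~\ref{lem:coset}(b), $gT$ is exceptional on its cosets. By Corollary~\ref{cor:GMS}, $T=\Sigma(q)$ for one of the types in Table~\ref{tab:dims}.

Consider the $g$-invariant subfield subgroups $\Sigma(q_0)$ of $T$ that contain $O^{p'}(\overline Y)$, where $q=q_0^e$ with $e\geq1$ odd. Let $H$ be a minimal one. We claim that $H\leq\overline Y$.

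Suppose first that $H$ is simple and $H\not\leq\overline Y$. Each element of $gH$ fixes at most one coset of $\overline Y\cap H$ in $H$, so Corollary~\ref{cor:GMS} applies to $H$. It places $\overline Y\cap H$ in a $g$-invariant subgroup $C_H(\varphi)$, where $\varphi$ is a field automorphism of odd prime order. Then $O^{p'}(C_H(\varphi))$ contradicts the minimality of $H$.

If $H$ is not simple, then it is $\Sp(4,2)$, $G_2(2)$ or ${}^2F_4(2)$. In this case $Z=1$, and for some $h\in gT$ the element $h^2$ induces a field automorphism of $T$, possibly trivial. By Lemma~\ref{lem:coset}(a), $Y$ contains a copy of $\Sigma(2)$. Comparing orders gives $O^{2'}(Y)=H$. The claim is proved.

Thus $H=O^{p'}(\overline Y)$, and $e\geq3$ because $\overline Y\neq T$. Put $Q:=q/q_0$, so that $Q\geq p^2$. We now bound $k$ from both sides.

There is a non-trivial $G$-invariant partition whose class size or number of classes is at least $|L:N_L(Y)|$. Indeed, if $L$ is intransitive, we take its orbits. If $L$ is transitive, then $C\neq1$, and we take the $|L:N_L(Y)|$ images of the non-trivial block $\Fix(Y)$. Since $N_L(Y)/Z$ normalises $H$, Theorem~\ref{thm:DD} and (\ref{eq:order}) give
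\begin{equation}\label{eq:lower}
k^2>2|L:N_L(Y)|\geq 2|T|/|\widehat\Sigma(q_0)|>Q^D/\delta.
\end{equation}

As $q\geq8$, the multiplier of $T$ is not exceptional, so $p\nmid|Z|$. Each long root element of $T$ therefore lifts to a unique $p$-element of $L$. Every point stabiliser in $L$ is an image of $Y$ under an automorphism of $L$, and so it contains $\nu(q_0)$ of these $\nu(q)$ lifts. Hence one of the lifts fixes at least $v\nu(q_0)/\nu(q)$ points. By Lemma~\ref{lem:fix}(a),
\begin{equation}\label{eq:upper}
k<\frac{2\nu(q)}{\nu(q_0)}\leq 2\,\frac{q-1}{q_0-1}\,Q^{m-1}<4Q^m.
\end{equation}

From (\ref{eq:lower}) and (\ref{eq:upper}) we get $Q^{D-2m}<16\delta$. For types $A_{n-1}$ and ${}^2A_{n-1}$ this fails, as $\delta\leq n$ and $4^{(n-1)(n-3)}\geq16n$. For $C_2$ and $G_2$ it fails, as either $\delta=1$ and $Q^2\geq16$, or $\delta=2$ and $Q^2\geq81$. For all other types it fails, as $\delta\leq4$ and $D-2m\geq4$.
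\end{proof}

\section{Analysing the remaining groups}\label{sect:remain}

\subsection{First reductions and characteristic two}

\begin{lemma}\label{lem:small}
Assume that the {\sc Hypothesis} holds, with $T$ one of the groups in Proposition~{\rm\ref{prop:sift}}. Then $L=T$, $C\neq1$, and $q$ is odd.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CP}, $Z$ is semiregular of odd order. The odd part of the multiplier of $T$ has order at most $3$, so $Z=1$ by Theorem~\ref{thm:DD}.

Suppose that $C=1$. Then $G/T\leq\Out(T)$, and $T$ has more than three orbits by Theorem~\ref{thm:DD}. The derived subgroup of $\Out(T)$ has order at most $3$, so $G'$ is intransitive. Hence $G'G_\alpha$ is an intransitive normal subgroup of $G$. By Lemma~\ref{lem:DNP}, $|G_\alpha|\leq|G_\lambda|$, contrary to $b>v$.

So $C\neq1$, and $Y$ contains a Sylow $2$-subgroup of $T$ by Lemma~\ref{lem:cent}. Suppose that $q$ is even. By Tits' lemma \cite[(1.6)]{Seitz}, $Y$ lies in a proper parabolic subgroup. The intersection $M$ of all parabolic subgroups containing $Y$ is a $g$-invariant parabolic subgroup. Since $T$ is transitive on ordered pairs of opposite Borel subgroups, some $h\in gT$ normalises both members of such a pair. Then $h$ normalises two distinct conjugates of $M$, contrary to Lemma~\ref{lem:coset}(b).
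\end{proof}

In the next two subsections we may therefore assume that $q$ is a power of an odd prime $p$, that $T$ is balanced, and that $Y$ is a proper subgroup of odd index. We let $A$ be as in Lemma~\ref{lem:cent}. Since $A$ centralises $T$, every subgroup of $T$ with a fixed point has at least two. Each remaining group $T$ has one conjugacy class of involutions.

\subsection{The groups $\PSL(2,q)$}

\begin{proposition}\label{prop:psl2}
The {\sc Hypothesis} cannot hold with $T\cong\PSL(2,q)$.
\end{proposition}

\begin{proof}
If $\ell$ is odd, then some element of $gT$ induces a field automorphism, and so $\PSL(2,p)$ embeds in $Y$ by Lemma~\ref{lem:coset}(a). If $\ell=2$, then $q$ is a square, and so $q\equiv1\pmod8$. For otherwise some element of $gT$ would induce an automorphism of order at most $2$, contrary to Lemma~\ref{lem:coset}(a).

By Dickson's theorem \cite[II.8.27]{Huppert}, $Y$ is dihedral of order divisible by $4$ (possibly a four-group), or is one of $A_4$, $S_4$, $A_5$, $\PSL(2,q_1)$, $\PGL(2,q_1)$, where $q$ is a power of $q_1$. By Lemma~\ref{lem:coset}(c), exactly one class of involutions of $Y$ is $g$-invariant. This excludes $S_4$ and $\PGL(2,q_1)$. If $Y$ is $A_4$ or $A_5$, then $|T|$ is not divisible by $8$, so $q$ is not a square and $\ell$ is odd. Then $Y\cong\PSL(2,p)$, since $5\nmid|T|$ when $q$ is an odd power of $3$. Two cases remain.

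\smallskip\noindent
{\sc Case 1.}\quad $Y\cong\PSL(2,q_1)$. As $|T:Y|$ is odd, $q=q_1^e$ with $e\geq3$ odd. Let $\varepsilon=\pm1$ satisfy $q\equiv q_1\equiv\varepsilon\pmod4$. Let $t\in Y$ be an involution, and put $F_1:=\Fix(t)$. Since $Y$ has one class of involutions, Lemma~\ref{lem:baer}(c) applies to $\langle t\rangle$. Counting the involutions of $T$ and of $Y$ gives
\[
a_1:=\frac{v}{|F_1|}=\frac{q(q+\varepsilon)}{q_1(q_1+\varepsilon)}.
\]

The group $C_T(t)$ is dihedral of order $q-\varepsilon$, and its stabilisers of points of $F_1$ have odd index
\[
a_2:=\frac{q-\varepsilon}{q_1-\varepsilon}>1.
\]
So it induces on $F_1$ a dihedral group of order $2a_2$ with point stabilisers of order $2$. This group is balanced by Lemma~\ref{lem:baer}(b), and each of its involutions fixes $|F_1|/a_2$ points. By Corollary~\ref{cor:two}, $a_2-1$ divides $a_1-1$. But $p$ divides both $a_2-1$ and $a_1$, which is a contradiction.

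\smallskip\noindent
{\sc Case 2.}\quad $Y$ is dihedral. Then $g$ interchanges two of the three classes of involutions of $Y$. So $\ell=2$, $q\equiv1\pmod8$, and $8$ divides $|Y|$. Let $R$ be the unique cyclic subgroup of order $4$ in $Y$. Then $N_T(R)$ is dihedral of order $q-1$, and contains $Y$ with odd index $a$, say. In particular $N_T(Y)=Y$. As $Y$ fixes at least two points, $T$ has $d>1$ orbits.

Let $V$ be a four-group in $Y$, so that $N_T(V)/V\cong S_3$. If $V$ fixes a point or a line, then the stabiliser in $T$ of this point or line is isomorphic to $Y$, and so it meets $N_T(V)$ in a group of order $8$. Thus Lemma~\ref{lem:S3} applies to the action of $N_T(V)/V$ on $\cS|_{\Fix(V)}$. Since $V$ fixes a point in each $T$-orbit, we get $d\leq7$.

Now $b^{(r)}$ is even and $k^{(v)}$ is odd, so $d=2\mu y+1\equiv1\pmod4$ by Theorem~\ref{thm:DD}. Hence $d=5$ and $\mu y=2$. As $\mu>1$, it follows that $\mu=2$.

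Suppose that $a>1$, and put $F:=\Fix(R)$. By Lemma~\ref{lem:baer}(b), $N_G(R)$ is line-transitive on $\cS|_F$. The group $R$ fixes $a$ points in each $T$-orbit, and $N_T(R)$ induces on $F$ a balanced dihedral group of order $2a$ with five orbits. Each involution of this group fixes five points. Let $k_1$ be the line size of $\cS|_F$, and let $k_2$ be the line size of the space induced on five such points. By Lemma~\ref{lem:baer}, $4=2k_2(k_2-1)$ and $5=k_1+k_2-1$. So $k_1=4$, contrary to Theorem~\ref{thm:known}(b).

Therefore $a=1$, and the $T$-orbits have length $q(q+1)/2$. By Theorem~\ref{thm:DD}, $k\geq q+2$. Counting involutions shows that an involution of $T$ fixes $f=v/q=5(q+1)/2$ points. By Lemma~\ref{lem:baer}(a), it fixes $2f$ lines. Let $\kappa$ be the mean number of its fixed points on these lines. Then $v-f=2f(k-\kappa)$, so $\kappa=k-(q-1)/2\geq(q+5)/2$. Counting pairs of fixed points and using convexity, we obtain
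\[
f-1\geq2\kappa(\kappa-1)\geq\tfrac12(q+5)(q+3)>f,
\]
a contradiction.
\end{proof}

\subsection{The groups $\PSL(3,q)$, $\PSU(3,q)$ and $\Ree(q)$}

\begin{proposition}\label{prop:rest}
The {\sc Hypothesis} cannot hold with $T$ isomorphic to $\PSL(3,q)$, $\PSU(3,q)$ or $\Ree(q)$.
\end{proposition}

\begin{proof}
Let $t\in Y$ be an involution, and put $J:=C_T(t)'$. Then $J\cong\PSL(2,q)$ if $T=\Ree(q)$, and $J\cong\SL(2,q)$ otherwise. We claim that $q\geq9$, that $Y$ has one class of involutions, and that $J\not\leq Y$.

Suppose that $T=\Ree(q)$, so that $q\geq27$. Some element of $gT$ induces a field automorphism, and so $Y$ contains a copy of $\Ree(3)$. This group contains a Sylow $2$-subgroup of $T$ and has one class of involutions. Hence $Y$ also has one class, and in particular $Y\neq C_T(t)$. Since $C_T(t)=\langle t\rangle\times J$ is maximal in $T$~\cite{Kleidman}, the claim follows.

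Now let $T$ be $\PSL(3,q)$ or $\PSU(3,q)$. Then $T$ is transitive on ordered pairs of distinct commuting involutions, so some $h\in gT$ centralises a four-group $V$ of $T$. After conjugating in $T$ we may assume that $h$ fixes $\alpha$. Then $h\in gY$, and $V\leq Y$ by Lemma~\ref{lem:coset}(a). By Lemma~\ref{lem:coset}(c), the three involutions of $V$ are conjugate in $Y$.

Lift these to involutions of $\SL(3,q)$ or $\SU(3,q)$. On any $V$-invariant $1$-dimensional subspace or quotient of the natural module, one of them acts as $1$ and the other two act as $-1$. As they are conjugate under $Y$, the group $Y$ is irreducible. The transvections of $T$ form a single $g$-invariant class, so $Y$ contains a transvection by Lemma~\ref{lem:coset}(c).

By Mitchell's classification~\cite{Mitchell}, $Y$ has a normal subgroup $\PSL(3,q_1)$ or $\PSU(3,q_1)$ of index $1$ or $3$, where $q_1$ is a power of $p$. So $Y$ has one class of involutions. By Tits' lemma $Y$ does not contain a Sylow $p$-subgroup of $T$, so $q_1<q$ and $q\geq9$. The perfect group $J$ does not embed in an involution centraliser of $\PSL(3,q_1)$ or $\PSU(3,q_1)$, whose Sylow $p$-subgroups have order $q_1$. This proves the claim.

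Put $F:=\Fix(t)$. By Lemma~\ref{lem:baer}(b), $C_G(t)$ induces a line-transitive group $G_1$ on $\cS|_F$, and $\cS|_F$ has more lines than points. By the claim, $J$ induces a normal subgroup $\PSL(2,q)$ of $G_1$. This subgroup is centralised by the non-trivial abelian normal subgroup $A^F$ of $G_1$. So $A^F$ is not self-centralising, and hence is intransitive. Thus $G_1$ is imprimitive. In particular it is not transitive on unordered pairs of points, so the lines of $\cS|_F$ have size at least three. Now $\cS|_F$ and $G_1$ satisfy the {\sc Hypothesis} with $L=\PSL(2,q)$, contrary to Proposition~\ref{prop:psl2}.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and concluding remarks}

Suppose that $G$ has a component $L$. If $G$ is primitive, then it is affine or almost simple by~\cite{CP01}. An affine primitive group has no component, so the theorem holds in this case.

Let $G$ be imprimitive. By Theorem~\ref{thm:known}(c), $\cS$ is not a projective plane, and by Proposition~\ref{prop:one}, $L$ is normal in $G$. By Proposition~\ref{prop:sift}, Lemma~\ref{lem:small} and Propositions~\ref{prop:psl2} and~\ref{prop:rest}, the {\sc Hypothesis} does not hold. Hence $L$ is transitive and $C_G(L)=1$. So $L$ is simple and $G\leq\Aut(L)$. This proves Theorem~\ref{main}.

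In the situation of Corollary~\ref{cor:main}, $G$ is imprimitive, and it has no component by Theorem~\ref{main}. So its generalised Fitting subgroup equals its Fitting subgroup, and (a) follows from Theorem~\ref{thm:CP}. In (b), take a minimal normal subgroup of $G$ that fixes every class. By the minimality of the partition and (a), it is elementary abelian of odd order and regular on each class. This proves (b).

\medskip
It follows that case (b)(ii) of \cite[Theorem 6.3]{BDLNPZ} and the situation of \cite[Theorem 6.4]{BDLNPZ} never occur. In a search for minimal normal partitions, with any value of $\gcd(k,r)$, only affine groups on a class need be considered.

Two questions are not answered by our methods. We have not decided whether an almost simple line-transitive group with transitive socle can be point-imprimitive, nor whether every intransitive normal subgroup of a line-transitive group is soluble.

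\end{document}
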